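\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\numberwithin{equation}{section}
\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\g}{\mathfrak g}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fa}{\mathfrak a}
\newcommand{\mso}{\mathfrak{so}}
\newcommand{\msl}{\mathfrak{sl}}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cC}{\mathcal C}
\newcommand{\cO}{\mathcal O}
\newcommand{\U}{\mathrm U}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pa}{\partial}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\codim}{codim}
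\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title[Zhu's algebra and the $C_2$-algebra]
{Zhu's algebra and the $C_2$-algebra in the orthogonal case and in types $G_2$, $F_4$ and $E_6$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a simple Lie algebra not of type $E_7$ or $E_8$. We show that at every
non-negative integer level the $C_2$-algebra of the WZW model is the associated graded
of Zhu's algebra. The new cases are the orthogonal algebras, where this settles a conjecture
of Feigin and Littelmann, and the types $G_2$, $F_4$, $E_6$. In type $E_8$ the statement
fails at all levels $k\ge3$.
\end{abstract}

\maketitle

\section*{Introduction}
Let $\g$ be a simple complex Lie algebra with highest root $\theta$, normalized by
$(\theta,\theta)=2$, and let $k\ge0$ be an integer. Zhu's algebra and the $C_2$-algebra
of the simple affine vertex algebra of level $k$ are (see \cite{FZ}, \cite{GG})
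\begin{gather*}
A(\g;k)=\U(\g)/\langle e_\theta^{k+1}\rangle\simeq\bigoplus_{(\la,\theta)\le k}\End V(\la),\\
A_{[2]}(\g;k)=S(\g)/\langle \U(\g)\circ e_\theta^{k+1}\rangle .
\end{gather*}
Here $\la$ runs over dominant weights and $\circ$ is the adjoint action. The PBW
filtration gives a surjection of graded algebras
$$
\eta_k:A_{[2]}(\g;k)\to\gr A(\g;k).
$$

Gaberdiel and Gannon \cite{GG} asked when $\eta_k$ is bijective. They showed that it is
for $\msl_2$, and at level one for all simply laced algebras except $E_8$. Type $A$ was
settled by B.~Feigin, E.~Feigin and Littelmann \cite{FFL}, and type $C$ by E.~Feigin and
Littelmann \cite{FL}. The paper \cite{FL} conjectures that the two dimensions agree for all
classical algebras; for $\mso_N$ it describes only a quotient of the $C_2$-algebra.
Recently Song and Zeng \cite{SZ} proved that $\eta_k$ is bijective whenever the vertex
algebra is classically free. At positive integer level this property is known in type $C$
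\cite{LS} and for $\msl_n$ at level one \cite{Ka}, but to our knowledge not in the remaining types.

\begin{mainthm}\label{main}
If $\g$ is not of type $E_7$ or $E_8$, then $\eta_k$ is an isomorphism for all $k\ge0$.
In particular,
$$
A_{[2]}(\g;k)\simeq\bigoplus_{(\la,\theta)\le k}V(\la)\otimes V(\la)^*
$$
as $\g$-modules, and the conjecture of \cite{FL} holds.
\end{mainthm}

The exception found in \cite{GG} is not confined to level one.

\begin{mainthm}\label{e8}
If $\g$ is of type $E_8$ and $k\ne0,2$, then $\eta_k$ is not injective.
\end{mainthm}

We do not decide the cases $E_7$ with $k\ge2$ and $E_8$ with $k=2$. Also, in contrast to
\cite{FFL} and \cite{FL}, we obtain no closed formula for the graded character.

The main idea is to treat all levels at once. The duals of the $C_2$-algebras form a
commutative ring $B$, the Cox ring of the blow-up of $\PP(\g)$ along the highest weight
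orbit. The obstruction to the injectivity of $\eta_k$ lies in a second local cohomology
module of $B$. We deduce its vanishing from an inequality between valuations of $\C(\g)$,
and this inequality involves only polynomials of level one. The link between log Fano
varieties and log terminal Cox rings, on which this step is modelled, is known in general,
see \cite{GOST}.

The sections are arranged as follows.\\
In Section 1 we introduce $B$ and reduce Theorem \ref{main} to a depth estimate.\\
In Section 2 we give a valuative criterion for this estimate.\\
In Section 3 we verify the criterion for the orthogonal algebras.\\
In Section 4 we treat $G_2$ and $F_4$, and in Section 5 we treat $E_6$.\\
Section 6 contains the proof of Theorem \ref{e8}.

\section{The $C_2$-algebra and polynomials of bounded level}
\subsection{Definitions}
Let $G$ be the adjoint group and let $\cC=G e_\theta\cup\{0\}$ be the closure of the minimal
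nilpotent orbit. Put $n=\dim\g$ and $c=\dim\cC$. We write $\pa_a$ for the derivative in
the direction $a\in\g$, and set
$$
B_k=\{f\in\C[\g]\mid \pa_e^{k+1}f=0\text{ for all }e\in\cC\}.
$$
The powers $e^{k+1}$, $e\in\cC$, span $\U(\g)\circ e_\theta^{k+1}$. Hence $B_k$ is the
dual of $A_{[2]}(\g;k)$. Upper indices, as in $B_k^d$ or $B_k^{\le d}$, refer to the
degree of polynomials.

The \emph{level} of $f\neq0$ is the least $k$ with $f\in B_k$. It is the degree in $t$ of
$f(x+te)$ for general $(x,e)\in\g\times\cC$, so it is additive in products. A form of degree
$d$ lies in $B_k$ if and only if it vanishes to order at least $d-k$ along $\cC$. We define
$$
B=\bigoplus_{k\ge0}B_ks^k\subset\C[\g][s],\qquad \fa=(s,sx_1,\dots,sx_n)\subset B,
$$
where $x_1,\dots,x_n$ is a basis of $\g^*$.

In view of \cite{FFL} and \cite{FL}, \emph{we assume in Sections 1--5 that $\g$ is one of
the following algebras}. We denote by $V$ its standard module.
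$$
\begin{array}{c|cccc}
\g&\mso_N,\ N\ge7&G_2&F_4&E_6\\ \hline
n&N(N-1)/2&14&52&78\\
c&2N-6&6&16&22\\
\dim V&N&7&26&27
\end{array}
$$
For $e\in\cC$ we have $e^2=0$ on $V$. So the identity $[e,[e,x]]=-2(e,x)e$ becomes
$exe=(e,x)e$ in $\End V$. It follows that the matrix entries of $x^2$ and of
\begin{equation}\label{z}
z(x)=x^3-\tfrac12(x,x)x
\end{equation}
lie in $B_1$. For $\mso_N=\Lambda^2V$ we have $e\wedge e=0$, so all Pfaffians, i.e.\ the
coefficients of $x\wedge\dots\wedge x$, lie in $B_1$ too.

By Kostant's theorem, $B_1^2$ generates the ideal $I$ of $\cC$. We have
$B_1^2=\C\,(x,x)\oplus Y$. Here $Y\simeq S^2_0V\oplus\Lambda^4V$ for $\mso_N$, and $Y$ is
irreducible of dimension $27$, $324$, $650$ in the three exceptional cases.

\begin{lem}\label{local}
The ring $B[(sx_i)^{-1}]$ is generated by $sB_1^{\le2}$ and $(sx_i)^{-1}$.
\end{lem}
\begin{proof}
Let $f\in B_k^d$. If $d\le k$, then $fs^k$ is a polynomial in $s$ and the $sx_j$. Otherwise
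put $m=d-k$. Since $\cC$ is smooth where $x_i\neq0$, we have $x_i^lf\in I^m$ for some $l$.
Thus $x_i^lf$ is a sum of products of $m$ elements of $B_1^2$ and $l+d-2m$ linear forms.
Each product has $l+k$ factors, as required.
\end{proof}

\subsection{Comparing dimensions}
\begin{prop}\label{lift}
If $B$ is Noetherian and $\operatorname{depth}_\fa B\ge3$, then $\eta_k$ is bijective for all $k$.
\end{prop}
\begin{proof}
Identify $\U(\g)^*$ with $\C[[\g]]$ by the exponential map. The left invariant vector field
of $e\in\g$ is $\tilde e=\sum_{j\ge0}e^{(j)}$, where $e^{(0)}=\pa_e$ and $e^{(j)}$ has
coefficients of degree $j$. The left ideal generated by the $e^{k+1}$, $e\in\cC$, is
two-sided. Hence
$$
A(\g;k)^*=M_k:=\{\phi\in\C[[\g]]\mid\tilde e^{\,k+1}\phi=0\text{ for all }e\in\cC\}.
$$
We have to show that every nonzero form in $B_k$ is the lowest term of an element of $M_k$.

\emph{Step 1: this holds for $B_1^{\le2}$.} Equivalently, $\eta_1$ is injective in degrees
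at most two. This is clear in degrees $0$ and $1$. The Casimir element survives in degree two,
since it separates $V$ from the trivial module. For $\mso_N$, the module $S^2_0V$ occurs in
the image of $\U(\g)_{\le2}$ in $\End V$, and $\Lambda^4V$ occurs in its image in the
Clifford algebra. Neither has a constituent in common with $\C\oplus\g$. In the exceptional
cases, if $Y$ did not survive, then $\C\oplus\g$ would be a subalgebra of $\End V$. It would
then be all of $\End V$, which is false.

\emph{Step 2: lifting order by order.} Put $e_\hbar=\sum\hbar^je^{(j)}$ and
$$
R_m=\bigoplus_{k\ge0}\{\phi\in\C[\g][\hbar]/\hbar^m\mid e_\hbar^{k+1}\phi=0
\text{ for all }e\in\cC\}\,s^k .
$$
These are rings, $R_1=B$, and the kernel of $R_{m+1}\to R_m$ is $\hbar^mB$. An element
$\phi\in M_k$ with lowest term of degree $d$ gives compatible elements
$\hbar^{-d}\phi(\hbar x)s^k$ of all $R_m$. So by Step 1, $sB_1^{\le2}$ lifts to all $R_m$.
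Let $u_0=s$ and let $u_i=s\tilde x_i$ be lifts of the $sx_i$. By Lemma \ref{local} and
induction on $m$, the ring $R_m[u_i^{-1}]$ is generated by $\hbar$, $u_i^{-1}$ and the lifts
of $sB_1^{\le2}$. Hence every element of the cokernel $Q$ of $R_{m+1}\to R_m$ is killed by a
power of $(u_0,\dots,u_n)$.

The sequence $u_0,u_1$ is regular on $R_m$. Indeed, if $\phi$ and $\tilde x_1\phi$ are both
killed by all $e_\hbar^{k+1}$, then $(e_\hbar\tilde x_1)(e_\hbar^k\phi)=0$. The first factor
is a unit when $x_1(e)\ne0$. So $e_\hbar^k\phi=0$ for general, hence for all, $e\in\cC$.

Let $H^i$ denote local cohomology with respect to $(u_0,\dots,u_n)$. We have just shown that
$H^0(R_m)=H^1(R_m)=0$ for all $m$, and $H^2(B)=0$ by hypothesis. Let $R'$ be the image of
$R_{m+1}$ in $R_m$. The sequence $0\to B\to R_{m+1}\to R'\to0$ gives $H^1(R')=0$. The
sequence $0\to R'\to R_m\to Q\to0$ then gives $Q=H^0(Q)=0$.

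\emph{Step 3.} By Step 2, any $f\in B_k^d$ lifts to a series $\sum\hbar^jf_j$, $f_0=f$,
which is killed by all $e_\hbar^{k+1}$. The operators $e_\hbar$ are homogeneous if we set
$\deg\hbar=-1$, so we may take $f_j$ homogeneous of degree $d+j$. Then $\sum f_j\in M_k$
has lowest term $f$.
\end{proof}

\section{A valuative criterion}
\subsection{Valuations}
We use the standard facts on log canonical (lc) and Kawamata log terminal (klt) pairs from
\cite{KM} and \cite[Chapter 9]{La}. By a \emph{valuation} of a function field we mean
$v=r\ord_D$, where $r\ge0$ is rational and $D$ is a prime divisor on a normal model.
This class is closed under restriction to subfields. For a space of functions $L$ we put
$v(L)=\min_{f\in L}v(f)$. The \emph{logarithmic order} of a top degree form $\om$ is
$a_v(\om)=r(1+\ord_D\om)$. If $\om$ generates the canonical sheaf of a variety at the centre
of $v$, this is the log discrepancy of $v$.

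Pull-backs and wedge products of logarithmic forms are logarithmic. So, if $\om'$ is a
top degree form of a subfield $K'$, then
\begin{equation}\label{wedge}
a_v(dg_1\wedge\dots\wedge dg_j\wedge\om')\ge v(g_1)+\dots+v(g_j)+a_{v|K'}(\om').
\end{equation}
On a vector space with volume form $dx$ we write $a(v)=a_v(dx)$.

Let $v$ be an integer valued valuation of $\C(U)$, where $U$ is a vector space, and suppose that
$\delta=\delta(v):=-v(U^*)$ is positive. The forms $f$ with $v(f)>-\delta\deg f$ span a prime
ideal. We call its zero set $\Sigma\subset U$ the \emph{leading cone} of $v$.

\begin{lem}\label{cone}
Suppose that $f_1,\dots,f_r$, $r\ge0$, are forms with $v(f_i)\ge2-\delta\deg f_i$ whose
differentials are independent at a general point of $\Sigma$. Then
$$a(v)\ge-\delta\dim U+\codim\Sigma+r.$$
\end{lem}
\begin{proof}
Choose $x_1\in U^*$ with $v(x_1)=-\delta$. Then $dx=x_1^{\dim U}\,d\log x_1\wedge\om$, where
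$\om$ is the volume form of the affine chart $x_1\neq0$ of $\PP(U)$. The centre of $v$ on
$\PP(U)$ is $\PP(\Sigma)$. At its generic point, write $\om$ in local coordinates which
include $\codim\Sigma$ equations of $\PP(\Sigma)$, among them the $f_i/x_1^{\deg f_i}$.
Now apply \eqref{wedge}.
\end{proof}

\subsection{The singularities of $\Spec B$}
We call a pair $(v,k)$ \emph{critical} if $v$ is an integer valued valuation of $\C(\g)$,
$k$ is an integer, and
\begin{equation}\label{crit}
1\le\delta(v)<k,\qquad v(B_1)\ge-k,\qquad a(v)\le2-(c+1)k .
\end{equation}

\begin{prop}\label{criterion}
Let $L\subset B_1$ be a graded subspace containing $1$. Suppose that for some rational $t$
with $0<t<c+1$,
\begin{equation}\label{key}
a(v)\ge t\,v(L)\quad\text{for all valuations $v$ of $\C(\g)$.}
\end{equation}
Then $B$ is finitely generated and Cohen--Macaulay. If, in addition, there is no critical
pair, then $\operatorname{depth}_\fa B\ge3$.
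\end{prop}
\begin{proof}
\emph{Step 1: finite generation.} Let $v_0$ be a divisorial valuation over $\PP(\g)$ with
log discrepancy $A$. Let $x_1$ be a linear form which does not vanish on its centre, and put
$b_d=v_0(L^d/x_1^d)$. For $r\in\mathbb Q$, apply \eqref{key} to the Gauss extension of $v_0$
with $v(x_1)=r$. This gives
$$
A+nr\ge t\min_d(b_d+dr).
$$
By linear programming duality, the polytope
$\{\gamma_d\ge0,\ \sum\gamma_d=t,\ \sum d\gamma_d=n\}$ has a vertex with
$\sum\gamma_db_d\le A$. The polytope does not depend on $v_0$. Let $m$ be a common denominator
of its vertices, and let $M\subset B_{tm}^{nm}$ be spanned by the products of total degree $nm$
of $tm$ forms in $L$. We have shown that $(\PP(\g),\frac1m|M|)$ is lc.

Hence for small $\varepsilon>0$ there is a klt pair $(\PP(\g),\Delta)$, with $\Delta$ a
combination of general members of $|M|$, such that $\deg\Delta=(1-\varepsilon)n$. The
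multiplicity of $\Delta$ along $\PP(\cC)$ is at least $(1-\varepsilon)(n-t)>n-c-1$. So
the crepant pull-back $\tilde\Delta$ of $\Delta$ to the blow-up of $\PP(\cC)$ is effective. It is
also klt, and $-(K+\tilde\Delta)$ is nef and big. Thus the blow-up is log Fano, and its Cox ring
is finitely generated by \cite[Corollary 1.3.2]{BCHM}. This Cox ring is $B$.

\emph{Step 2: $X=\Spec B$ is klt.} Since the level is additive, $s$ is a prime element of $B$.
As $B[s^{-1}]=\C[\g][s^{\pm1}]$, the ring $B$ is factorial by Nagata's criterion. Put $y=sx$.
By Lemma \ref{local}, the chart $y_1\ne0$ of $X$ has coordinate ring
$\C[s,y,y_1^{-1},B_1^2(y)/s]$, so it is the deformation of $\g$ to the normal cone of $\cC$
over this open set. Therefore $ds\wedge dy=s^nds\wedge dx$ vanishes to order $n-c$ along
$s=0$, and the form $s^{c+1}d\log s\wedge dx$ generates the canonical module of $X$.

Let $\nu$ be a divisorial valuation centred on $X$, and let $v$ be its restriction to $\C(\g)$.
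Then $v(B_1)\ge-\nu(s)$. By \eqref{wedge} and \eqref{key}, the log discrepancy of $\nu$ satisfies
\begin{equation}\label{disc}
A_X(\nu)\ge(c+1)\nu(s)+a(v)\ge(c+1-t)\nu(s).
\end{equation}
This is positive if $\nu(s)>0$, and $X$ is smooth where $s\ne0$. So $X$ is klt, and
hence Cohen--Macaulay \cite[Theorem 5.22]{KM}.

\emph{Step 3: the height of $\fa$.} The depth now equals the height, which is at least two
since $s$ is prime and $sx_1\notin sB$. Suppose that $V(\fa)$ has a component $Z$ of
codimension two. There is a prime divisor over $X$ with centre $Z$ and log discrepancy at
most $2$: blow up $Z$ if $X$ is generically smooth along it, and otherwise use the minimal
resolution at the generic point of $Z$. Let $\nu$ be its valuation and put $k=\nu(s)$. Since
$\nu(sx_i)>0$, we have $\delta(v)<k$. If $\delta(v)\le0$, then $\nu$ is positive on all
$B_js^j$ with $j>0$, so $Z$ is a point, which is absurd. Hence $(v,k)$ is critical by \eqref{disc}.
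\end{proof}

\begin{lem}\label{two}
There is no critical pair with $k=2$.
\end{lem}
\begin{proof}
We would have $\delta=1$ and $a(v)\le-2c$, hence $\dim\Sigma\ge2c$ by Lemma \ref{cone}. All
cubic forms in $B_1$ vanish on $\Sigma$. In particular $z(x)=0$ for $x\in\Sigma$.

If $(x,x)\neq0$, scale $x$ so that $(x,x)=2$. Then $x^3=x$, so $x$ is semisimple with integer
eigenvalues on $V$. In the Cartan subalgebra such elements form the lattice
$\mathbb Z^{[N/2]}$ for $\mso_N$, and the coroot lattice in the other cases. Their vectors
of norm $2$ are conjugate to $\theta^\vee$, and the cone over $G\theta^\vee$ has dimension $2c-1$.

If $(x,x)=0$, then $x^3=0$ on $V$. For $\mso_N$ we also have $x\wedge x\wedge x=0$. By the
classification of nilpotent orbits \cite{Ca}, the largest orbit with these properties is
$(3,3,1^{N-6})$, $G_2(a_1)$, $A_2$ and $A_2$ respectively. It has dimension $2c-2$.
\end{proof}

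If \eqref{key} holds with $t=c$, then \eqref{crit} forces $k=2$. Together with
Proposition \ref{lift} this gives:

\begin{cor}\label{enough}
If \eqref{key} holds with $t=c$, then Theorem \ref{main} holds for $\g$.
\end{cor}

\section{The orthogonal case}
Let $\g=\mso_N=\Lambda^2V$, where $(a\wedge b)(w)=(b,w)a-(a,w)b$. Let $L_N\subset B_1$ be
spanned by $1$, the Pfaffians of all sizes, the entries of the traceless part of $x^2$, and
the entries of $z(x)$. By Corollary \ref{enough}, the next proposition proves Theorem \ref{main}
for $\mso_N$. We start from a product of Pfaffians with square-free initial term, a device
which is standard for symbolic powers of Pfaffian ideals (see \cite{DMN}), and modify it using $z$.

\begin{prop}\label{so}
We have $a(v)\ge(2N-6)\,v(L_N)$ for all valuations $v$ of $\C(\mso_N)$.
\end{prop}
\begin{proof}
\emph{Step 1: coordinates.} Put $m=N-2$. Choose a basis $a_1,a_2,b_1,b_2,u_2,\dots,u_{m-1}$
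of $V$ in which the only nonzero products are $(a_i,b_i)=(u_j,u_j)=1$. Put $u_1=b_1$,
$u_m=b_2$ and $e=a_1\wedge a_2\in\cC$. We restrict to the subspace of elements
$$
\xi=y+q,\qquad y=\sum_{i<j}y_{ij}\,u_i\wedge u_j,\qquad q=\sum q_{ij}\,a_i\wedge b_j,\quad q_{22}=-q_{11}.
$$
It has dimension $\binom m2+3=n-c$. Give $y_{ij}$ the weight $(j-i)^2$, give $q_{11}$ the
weight $0$, and give $q_{12},q_{21}$ a very large weight. Initial terms are those of greatest weight.

\emph{Step 2: $c$ forms in $L_N$.} Since $e\wedge q=0$, every Pfaffian of $y$ equals
$\pa_ef(\xi)$ for a Pfaffian $f$ of $x$. For $4\le\sigma\le2m-2$, the pairs $i<j$ with
$i+j=\sigma$ form a nested perfect matching of a set of indices. By the rearrangement
inequality, the Pfaffian of $y$ on this set has initial monomial $\prod_{i+j=\sigma}y_{ij}$.
These $2m-5$ monomials contain each $y_{ij}$ exactly once, except for $y_{12}$ and $y_{m-1,m}$.

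Next, $\pa_ez(\xi)=e\xi^2+\xi e\xi+\xi^2e-(e,\xi)\xi-\frac12(\xi,\xi)e$. Only the first two
terms contribute to the entry
$$
(b_1,\pa_ez(\xi)u_2)=-2q_{12}y_{12}-2q_{11}y_{2m}+(\text{a quadratic form in }y).
$$
Its initial monomial is $q_{12}y_{12}$. By symmetry, $(b_2,\pa_ez(\xi)u_{m-1})$ has initial
monomial $q_{21}y_{m-1,m}$. Finally, the derivative of the entry $(b_1,x^2b_2)$ along $e$ is
$(b_1,(e\xi+\xi e)b_2)=2q_{11}$.

We have found $2m-2=c$ forms $f_i\in L_N$ such that the initial monomial of
$\prod\pa_ef_i(\xi)$ is the product of all $n-c$ variables. In particular, $f=\prod f_i$ has degree $n$.

\emph{Step 3: log canonicity.} As $f_i(e+\xi)=\pa_ef_i(\xi)+f_i(\xi)$, the lowest order term
of $f(e+\xi)$ is $\prod\pa_ef_i(\xi)$. The log canonical threshold does not increase under
restriction to a smooth subvariety or under degeneration \cite[Section 9.5]{La}. Hence
$(\g,\operatorname{div}f)$ is lc at $e$.

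Let $M$ be the span of $Gf$. The non-lc locus of the base ideal of $M$ on $\PP(\g)$ is closed
and $G$-stable. It does not contain the only closed orbit $\PP(\cC)$, so it is empty. Given $v$,
choose a linear form $x_1$ of least value, and write $dx=x_1^n\,d\log x_1\wedge\om$ as in
Lemma \ref{cone}. By \eqref{wedge},
\[
a(v)\ge n\,v(x_1)+v(M/x_1^n)=v(M)\ge c\,v(L_N).\qedhere
\]
\end{proof}

\section{The exceptional algebras: types $G_2$ and $F_4$}
The first three subsections apply to $E_6$ as well.

\subsection{The space $L$}
In type $E_6$ put $F(x)=\tr_Vx^5$. It lies in $B_1$, because $e^2=0$ and
$\tr(exex^2)=(e,x)\tr(ex^2)=0$. Consider the Levi subalgebra $\mso_{10}\oplus\C h_0$, where
$h_0$ acts on $V=\C\oplus\C^{10}\oplus\C^{16}$ by $4,-2,1$. A computation on the Cartan
subalgebra shows that $F|_{\mso_{10}}$ is a nonzero multiple of the Pfaffian. Hence $F$ restricts
to a nonzero multiple of the determinant on every subalgebra $\msl_5$ of Levi type. Likewise,
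the quartic $H=(\pa_{h_0}F)|_{\mso_{10}}$ is given in the standard coordinates of the Cartan
subalgebra by
\begin{equation}\label{H}
H=5(\tr_{\C^{16}}x^4-2\tr_{\C^{10}}x^4)=15\Big(\big(\sum x_i^2\big)^2-2\sum x_i^4\Big).
\end{equation}
So the gradient of $H$ is $-120$ times the map $z$ of $\mso_{10}$.

Write $\mathfrak e_6=\mathfrak f_4\oplus\C^{26}$, with $\mathfrak f_4\cap\mso_{10}=\mso_9$ and
$h_0\in\C^{26}$. The polynomial $F$ is odd under the corresponding involution. We define
$L\subset B_1$ as the span of the following forms and of all their partial derivatives:
\begin{itemize}
\item for $G_2\subset\mso_7$, the restrictions of the seven cubic Pfaffians;
\item for $F_4$, the restrictions of the quartics $\pa_uF$, $u\in\C^{26}$;
\item for $E_6$, the quintic $F$.
\end{itemize}
Restriction does not raise the level here, since both embeddings respect the minimal orbits.
The space $L$ is stable under the group $\Gamma=(G\times\C^*)\ltimes\g$ generated by $G$, the
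scalings and the translations.

The nonzero module $L^2$ is a quotient of $\g\otimes V$, $S^2\g\otimes V$ or $S^3\g$
respectively. These have no invariants, so $L^2=Y$. The sum of the squares of an orthonormal
basis of $Y$, real on the compact form, is a nonzero invariant quartic. Hence
\begin{equation}\label{kill}
(x,x)^2\in Y\cdot Y .
\end{equation}
In particular the zero set of $L^2$ is $\cC$.

\subsection{Reduction to $\mso_9$ and $\mso_{10}$}
Let $\g$ be of type $F_4$ or $E_6$, and let $\fk=\mso_N$ with $N=9$ or $10$ respectively.
Then $L|_\fk\supset L_N$. Indeed, the Pfaffians and the entries of $z$ were found above, and
the traceless part of $x^2$ spans a nontrivial irreducible $\fk$-submodule of $B_1^2|_\fk$,
which therefore lies in $Y|_\fk$.

The element $\mu=(2,0,\dots,0)$ of the Cartan subalgebra of $\fk$ is an extremal weight of
$Y$. It defines a grading $\g=\g_{-2}\oplus\dots\oplus\g_2$, and we write $x_{(j)}$ for the
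components of $x$. The even part is $\fk\oplus\mathfrak z$, where $\mathfrak z=0$ for $F_4$
and $\mathfrak z=\C h_0$ for $E_6$. The odd part is a sum of spin modules, and $\dim\g_1=8$
or $16$. Thus
\begin{equation}\label{cc}
c=2N-6+\tfrac12\dim\g_1 .
\end{equation}
The space $\g_2\simeq\C^{N-2}$ carries a nondegenerate quadratic form $q$ whose isotropic
vectors lie in $\cC$. The quadric $f_\mu(x)=q(x_{(2)})$ is an extremal vector of $Y$.

\begin{lem}\label{chart}
In types $F_4$ and $E_6$, if $v(L^2)=v(L)$, then $a(v)\ge c\,v(L)$.
\end{lem}
\begin{proof}
Replacing $v$ by a $G$-translate, we may assume that $v(f_\mu)=v(L)$. Let $K=\C(\g)$, let $\cO$ be
the valuation ring, and let $x\in\g(K)$ be the generic point. Call $y\in\g(K)$ \emph{bounded} if
$v(\phi(y))\ge v(L)$ for all $\phi\in L$. The point $x$ is bounded. Boundedness is
preserved by $G(\cO)$ and by translations in $\g(\cO)$.

The map $\ad x_{(2)}:\g_{-1}\to\g_1$ is Clifford multiplication, with determinant
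proportional to $f_\mu^{\dim\g_1/2}$. So there is a unique expression
$$
x=\exp(\ad u)\,y,\qquad y=x'+h+w,
$$
with $u,w\in\g_{-1}(K)$, $x'\in\fk(K)$ and $h\in\mathfrak z(K)$. Up to a constant,
\begin{equation}\label{jac}
dx=f_\mu^{\dim\g_1/2}\,du\wedge dh\wedge dw\wedge dx'.
\end{equation}
We claim that $u$, $h$ and $w$ have coordinates in $\cO$.

For $b\in\g_1$ we have $[b,x]_{(2)}=[[b,u],x_{(2)}]$, and $\g_0$ rescales $q$ by the character
$\mu$. So the derivative of $f_\mu$ along $[b,x]$, which belongs to $L$, equals $(b,u)f_\mu$.
Hence $u$ is integral and $y$ is bounded.

There is a second order operator $\square$ such that $\pa_b^2=q(b)\square$ on $B_1$ for all
$b\in\g_2$. In type $E_6$ consider $\fn=\{b\in\g\mid\square\pa_bF=0\}$, which is stable under
$\g_0$ and $\g_1$. For $b\in\g_0$, the quadric $\square\pa_bF$ depends only on $x_{(-2)}$,
so it is determined by its restriction to $\fk$. The Pfaffian is linear in $x_{(2)}$, so
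$\fk\cap\g_0\subset\fn$. On the other hand, by \eqref{H} the restriction of $H$ to a subalgebra
$\mso_3\ni\mu$ is a nonzero multiple of $(x,x)^2$. So $\square H\neq0$ and $h_0\notin\fn$.
It follows that $\fn\cap\g_{-1}=0$, since the coroots of $\g_{-1}$ do not lie in $\fk$.
Therefore the coordinates of $h$ and $w$ have the form $(\square\phi)(y)$, where $\phi\in L^3$
consists of monomials of $\mu$-degree $4$ or $3$ respectively. The same is true for $w$ in type
$F_4$: for $0\neq b\in\g_{-1}$, the nonzero quadric $\square\pa_bF$ on $\mathfrak e_6$ is odd,
so it pairs $\mathfrak f_4$ with $\C^{26}$. Since $y_{(1)}=0$, such a cubic satisfies
$\phi(y)=\frac12f_\mu\cdot(\square\phi)(y)$. This proves the claim.

Consequently $x'$ is bounded. By Proposition \ref{so}, the restriction $v'$ of $v$ to $\C(x')$
satisfies $a(v')\ge(2N-6)v(L)$. Now use \eqref{jac}, \eqref{wedge} and \eqref{cc}.
\end{proof}

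\subsection{Extremal valuations}\label{extremal}
Put $\rho(v)=-v(L)$ and $\delta_j(v)=-v(L^{\le j})$. For rational $\beta_1,\beta_2\ge0$ set
$$
\Psi(v)=a(v)+t\rho(v)-\beta_1\delta_1(v)-\beta_2\delta_2(v).
$$
Choose a $\Gamma$-equivariant log resolution $W\to\PP(\g\oplus\C)$ of the hyperplane at
infinity and of all linear systems $L^j$ and $L^{\le j}$. Let $\sum D_i$ be the resulting
$\Gamma$-stable simple normal crossing divisor, and let $\varphi:W\to\PP(L^*)$ be the
induced morphism. Then $\Psi\ge0$ on all valuations as soon as $\Psi(\ord_{D_i})\ge0$ for all $i$.
The latter condition is automatic when $\rho(\ord_{D_i})=0$.

\emph{Let $t$ be the least number for which $\Psi\ge0$.} Then $\Psi(\ord_D)=0$ for some $D=D_i$
with $\rho(\ord_D)>0$. Let $\tau\ge1$ be the least degree with $\ord_D(L^\tau)=\ord_D(L)$.
Let $p\in(L^\tau)^*$ be the lowest component of the image under $\varphi$ of a general point
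of $D$. The transposes of the derivatives give a product
$\g\times(L^\tau)^*\to(L^{\tau+1})^*$, and we put $r(p)=\dim\g\cdot p$.

\begin{lem}\label{weight}
{\rm (a)} We have $\tau t\le n+\beta_1+2\beta_2-r(p)$.

{\rm (b)} In types $F_4$ and $E_6$, if $\tau\le2$, then $t\le c+\beta_1+\beta_2$.
\end{lem}
\begin{proof}
Let $y\in D$ be fixed by a one-parameter subgroup of $G\times\C^*$. Choose homogeneous local
coordinates $u_1,\dots,u_n$ at $y$, of weights $w_1,\dots,w_n$, which include equations of the
$D_i$ through $y$. Choose weight vectors $f\in L$ and $f_j\in L^{\le j}$ which generate these
linear systems at $y$. After raising both sides to a suitable power, we have
$$
f^{-t}f_1^{\beta_1}f_2^{\beta_2}\,dx=(\text{unit})\cdot\prod u_i^{\psi_i-1}\,du .
$$
Here $\psi_i\ge0$ is the value of $\Psi$ on the divisor $u_i=0$ if this is a boundary
component, and $\psi_i=1$ otherwise. Comparing weights gives
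\begin{equation}\label{wt}
\operatorname{wt}(dx)-t\operatorname{wt}(f)+\beta_1\operatorname{wt}(f_1)
+\beta_2\operatorname{wt}(f_2)=\sum\psi_iw_i .
\end{equation}
The equation of $D$ does not contribute to the sum. The tangent space of the orbit $\Gamma y$
is tangent to all $D_i$ through $y$, so its weights occur among those of the non-boundary
coordinates.

(a) Take the scaling $x\mapsto\varepsilon x$, and let $y$ be the limit of a general point
of $D$ as $\varepsilon\to0$. By the Bia\l ynicki-Birula decomposition, all weights on $T_yD$ are
non-negative. We have $\varphi(y)=[p]$, so $\operatorname{wt}(f)=\tau$. The translations give
at least $r(p)$ tangent directions of weight $1$. Since $\operatorname{wt}(f_j)\le j$, the claim
follows from \eqref{wt}.

(b) The valuation $v=\ord_D$ is translation invariant, so $v(L^1)\ge v(L^2)$. Thus
Lemma \ref{chart} applies, and $0=\Psi(v)\ge(t-c-\beta_1-\beta_2)\rho(v)$.
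\end{proof}

\subsection{Proof of Theorem \ref{main} for $G_2$ and $F_4$}
Take $\beta_1=\beta_2=0$. By Corollary \ref{enough} it suffices to show that $t\le c$.
The minimum of $r$ on $\PP((L^\tau)^*)$ is attained at a highest weight vector $p'$, say of
weight $\la$. If $L^{\tau+1}\ne0$, then $\g\cdot p'$ is a nonzero module over the Borel
subalgebra. It is generated by $e_{-\theta}\cdot p'$, so it contains the weight $\la-\theta$.

\emph{Type $G_2$.} For $\tau=1$, the number $r(p')$ is the rank of the differentials of $L^2$
at $e_\theta$. By \eqref{kill} they span the same space as those of $B_1^2$, so $r(p')=8$
and $t\le6$. For $\tau=2$, the weight $\la-\theta=2\om_1-\theta$ is the short simple root. So
$r(p')\ge3$ and $t\le11/2$. For $\tau=3$ we get $t\le14/3$.

\emph{Type $F_4$.} For $\tau\le2$ use Lemma \ref{weight}(b). For $\tau=4$ we get $t\le13$.
For $\tau=3$ we need $r(p')\ge4$. Otherwise $\la-\theta$ is one of the three highest weights
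$\om_4$, $\om_3-\om_4$, $\om_2-\om_3$ of $(L^4)^*\simeq V$. Since $\theta=\om_1$ and $\la$ is
dominant, $\la=\theta+\om_4$. Then $\pa_{e_\theta}\pa_uF\ne0$ for the highest vector
$u\in\C^{26}$. But $u$ is a combination of root vectors $e_\beta$ of $E_6$ with
$(\beta,\theta)=1$. The plane spanned by $e_\theta$ and $e_\beta$ lies in the minimal cone of
$E_6$, so $\pa_{e_\theta}\pa_{e_\beta}F=0$, a contradiction. \qed

\section{Type $E_6$}
In this case we obtain \eqref{key} only with $t=22+\frac23$, so the critical pairs have to
be excluded separately.

\subsection{Quadrics of small rank}
The map $p\mapsto p(\pa)F$ identifies $(L^3)^*$ with $L^2=Y$. Under this identification
$r(p)$ is the rank of a quadratic form. The quadric $f_\mu$ has rank $8$.

\begin{lem}\label{rank}
A nonzero quadric in $Y$ is conjugate to a multiple of $f_\mu$ or has rank at least $10$.
\end{lem}
\begin{proof}
Let $x_\alpha$ be the coefficient of $e_\alpha$ in $x$, to which we assign the weight $\alpha$,
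and let $x_0$ be the Cartan component. Let $\Phi_j$ be the set of roots $\alpha$ with
$(\alpha,\mu)=j$. The weights of $Y$ are the conjugates of $\mu$, the roots, and $0$. Let
$S$ be a complement of $\g\circ f_\mu$ in $Y$ spanned by weight vectors.

By the local structure of $\PP(Y)$ near the closed orbit \cite{BLV}, a quadric outside that orbit is
conjugate, up to a scalar, to $f_\mu+p'$ with $0\ne p'\in S$. Suppose that its rank is at most $9$.
Contract it to $f_\mu$ by a general cocharacter, and let $p_\la\in S$ be the leading weight
component of $p'$. Taking the Schur complement of the block $\g_2$ shows that the restriction
$\bar p_\la$ of $p_\la$ to $\{x_{(2)}=0\}$ has rank at most one. Hence $\bar p_\la=0$, or
$\la=0$ and $\bar p_\la$ is the square of a linear form in $x_0$. We show that
$p_\la\in\g\circ f_\mu$, which is a contradiction.

If $\la$ is conjugate to $\mu$, then $p_\la$ is a sum of four monomials $x_\alpha x_{\la-\alpha}$
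in distinct variables. So there are four distinct roots with $(\alpha,\la)=(\alpha,\mu)=2$.
Their sum has norm at most $20$, and its product with $\la+\mu$ is $16$. The Cauchy--Schwarz
inequality gives $(\la,\mu)\ge3$. Thus $\mu-\la$ is zero or lies in $\Phi_1$, and
$p_\la\in\g\circ f_\mu$.

If $\la$ is a root, write $p_\la=\ell(x_0)x_\la+\sum c_\beta x_\beta x_{\la-\beta}$. The point
$e_\beta-\beta^\vee-e_{-\beta}$ lies in $\cC$. Differentiating $p_\la$ at this point along
the action of $e_{\la-\beta}$ gives $c_\beta=\pm\ell(\beta^\vee)$. So $\ell\ne0$, and therefore
$\la\in\Phi_2$. Then $\la'=\mu-\la$ is a root orthogonal to $\la$. We have $c_\beta=0$ for all
roots with $(\beta,\la)=1$ and $(\beta,\la')=0$, and these roots span $\la'^\perp$. So $p_\la$ is
unique up to a scalar. The vector of weight $\la$ in $\g\circ f_\mu$ also vanishes on
$\{x_{(2)}=0\}$, so the two are proportional.

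If $\la=0$, write $\bar p_\la=\ell(x_0)^2$. Evaluation at $e_\beta-\beta^\vee-e_{-\beta}$ shows
that the coefficient of $x_\beta x_{-\beta}$ in $p_\la$ is $\ell(\beta^\vee)^2$. It vanishes for
$\beta\in\Phi_1$, and these roots span the Cartan subalgebra. So $\ell=0$ and $p_\la=0$.
\end{proof}

\begin{prop}\label{e6ineq}
Every valuation of $\C(\mathfrak e_6)$ satisfies
$$
a\ge-\tfrac{68}3\rho,\qquad a\ge-23\rho+\delta_1,\qquad a\ge-24\rho+2\delta_2 .
$$
\end{prop}
\begin{proof}
Apply Subsection \ref{extremal} with $(\beta_1,\beta_2)=(0,0)$, $(1,0)$ and $(0,2)$, and put
$\beta=\beta_1+2\beta_2$. We have to show that $3t\le68+\beta$. This follows from
Lemma \ref{weight} unless $\tau=3$ and $r(p)\le9$.

In the remaining case, by Lemma \ref{rank}, the system $L^3$ maps $D$ onto the closed orbit
$G[p_0]\subset\PP((L^3)^*)$, where $p_0$ has weight $\mu$. By homogeneity the fibre $D'$ over
$[p_0]$ is smooth. It is stable under $x\mapsto\varepsilon^8\Ad(\varepsilon^\mu)x$. Let $y$ be
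the limit of a general point of $D'$ as $\varepsilon\to0$. The weight of $p_0$ is $28$, while
all weights of $(L^4)^*$ and $(L^5)^*$ are at least $30$. So $\varphi(y)=[p_0]$.

The weights on $T_yD'$ are non-negative. The other weights on $T_yD$ are those of
$\g_{-1}\oplus\g_{-2}$; they come from the orbit $Gy$ and add up to $-32$. The translations by
$\g_{-2}$ give eight further directions in $\Gamma y$, each of weight $6$. Since
$\operatorname{wt}(f_j)\le10j$, formula \eqref{wt} yields $624-28t+10\beta\ge16$. As
$\beta\le4$, this implies $3t<68+\beta$.
\end{proof}

\subsection{Excluding critical pairs}
Put $e=e_\theta$, and let $\fq=\msl_6\oplus\Lambda^3\C^6\oplus\C e_{-\theta}$ be the centralizer
of $e_{-\theta}$. It has dimension $56$ and is a complement of $[\g,e]$.

\begin{lem}\label{dims}
{\rm (a)} The zero sets of $L^4$ and $L^3$ in $\g$ have dimension at most $65$ and $47$ respectively.

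{\rm (b)} The zero set of $\pa_eL^4$ in $\fq$ has dimension at most $45$.
\end{lem}
\begin{proof}
(a) Both are $G$-stable cones in $\{F=0\}$. The other five basic invariants cut out their
nilpotent parts, which therefore have codimension at most five in them. Restricting $F$ to
$\msl_5$, we see that $L^4$ does not vanish on the orbit $A_4$, and $L^3$ does not vanish on
$A_2+A_1$. Every nilpotent orbit of dimension greater than $60$, respectively $42$, has $A_4$,
respectively $A_2+A_1$, in its closure \cite[Chapter 13]{Ca}.

(b) The quartic $\pa_eF$ is invariant under the stabilizer $G_e$ and under translations by
$[\g,e]$. Write the points of $\fq$ as $(A,w,y)$. For $y\ne0$, the unipotent radical of $G_e$
moves $(A,w,y)$ to $(A+Q(w)/y,0,y)$ modulo $[\g,e]$. Here $Q:\Lambda^3\C^6\to\msl_6$ is a nonzero
multiple of the moment map, whose zero set is the $10$-dimensional cone of decomposable
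trivectors. On $w=0$, weights and invariance force $\pa_eF=\kappa\,y\tr A^3$. Restriction to
$\msl_5$ shows that $\kappa\ne0$. Hence
$$
\pa_eF=\kappa\,y\tr\big(A+Q(w)/y\big)^3,\qquad\pa_eF|_{y=0}=3\kappa\tr\big(Q(w)A^2\big).
$$
We use only the derivatives with respect to $A$. If they vanish and $y\ne0$, then
$(A+Q(w)/y)^2$ is scalar; this gives dimension $19+21$. The locus $y=0$, $Q(w)=0$ has
dimension $35+10$. If $y=0$ and $Q(w)\ne0$, then $A$ lies in the kernel of the quadratic form
$\tr(Q(w)A^2)$. The rank of this form is at least that of $\tr(E_{16}A^2)$, which is $10$. So this
part has dimension at most $25+20$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} for $E_6$]
By Propositions \ref{lift}, \ref{criterion} and \ref{e6ineq}, it remains to show that there is no
critical pair $(v,k)$. Such a pair has $\rho\le k$, $\delta_1=\delta$ and $a(v)\le2-23k$. So
Proposition \ref{e6ineq} and Lemma \ref{two} give
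\begin{equation}\label{bounds}
3\le k\le6,\qquad\delta\le2,\qquad2\delta_2\le k+2 .
\end{equation}
Let $\Sigma$ be the leading cone of $v$.

\emph{Case 1: $\delta=1$.} By Lemma \ref{cone}, $\dim\Sigma\ge23k-2$. So $k=3$ and
$\dim\Sigma\ge67$. But then $L^4$ vanishes on $\Sigma$, contrary to Lemma \ref{dims}(a).

\emph{Case 2: $\delta=2$ and $\delta_2=4$.} Then $k=6$ and $a(v)\le-136$. Since $v(L^4)\ge-6$,
the space $L^4$ vanishes on $\Sigma$. If $L^3$ vanishes on $\Sigma$ too, then Lemmas \ref{cone} and
\ref{dims} give $a(v)\ge-156+31$. Otherwise the Hessian of $F$ at a general point of $\Sigma$
is a nonzero element of $Y$, so it has rank at least $8$. Then $a(v)\ge-156+13+8=-135$.
Both bounds are contradictory.

\emph{Case 3: $\delta=2$ and $\delta_2\le3$.} Now $L^2$ vanishes on $\Sigma$, so
$\Sigma\subset\cC$. Replacing $v$ by a $G$-translate, we may assume that $v(x_\theta)=-2$.
Let $U^-$ be the unipotent radical of the stabilizer of $e_{-\theta}$. The action map
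$U^-\times(e+\fq)\to\{x_\theta=1\}$ is an isomorphism, and it takes $U^-\times\{e\}$ onto
$\cC\cap\{x_\theta=1\}$. So the generic point is $x=\Ad(g)(x_\theta e+\xi)$, where
$g\in U^-(\cO)$ and the coordinates of $\xi\in\fq(K)$ have value at least $-1$. Up to a
constant, $dx=x_\theta^{21}dx_\theta\wedge dg\wedge d\xi$. Hence
$$
a(v)\ge-44+a(v'),\qquad v'=v|_{\C(\xi)} .
$$
As $a(v)\le-67$, the point $\xi$ is not integral. So $\delta(v')=1$, and by Lemma \ref{cone}
the leading cone $\Sigma'\subset\fq$ of $v'$ satisfies $56\ge\dim\Sigma'\ge23k-46$. In
particular $k\le4$.

For $\phi\in L$ we have
\begin{equation}\label{taylor}
\phi(x_\theta e+\xi)=x_\theta\,\pa_e\phi(\xi)+\phi(\xi).
\end{equation}
The linear forms $\pa_eL^2$ span $\fq^*$ by \eqref{kill}, so $\delta_2=3$. By \eqref{bounds} we get
$k=4$, and so $\dim\Sigma'\ge46$. For $\phi\in L^4$, formula \eqref{taylor} now gives
$v(\pa_e\phi(\xi))\ge-2$. So the cubics $\pa_eL^4$ vanish on $\Sigma'$, contrary to
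Lemma \ref{dims}(b).
\end{proof}

\section{Type $E_8$}
\begin{proof}[Proof of Theorem \ref{e8}]
The definition of $B_k$ and the inclusions $B_kB_l\subset B_{k+l}$ are valid for every $\g$.
All $E_8$-modules are self-dual, so it suffices to find a weight of $B_k$ which is not a weight
of $A(\g;k)$. We use Bourbaki's numbering. The space $B_1$ contains $V(\om_1)\subset S^2\g$.
The space $B_3$ has the weight $2\om_2$, because $(\om_2,\theta)=3$ and $\eta_3$ is surjective.
Hence $B_k$ has the weight $k\om_1$ and, for $k\ge3$, the weight $\nu=(k-3)\om_1+2\om_2$.

Let $\la=\sum a_i\om_i$ be dominant with $a_0=k-(\la,\theta)\ge0$. The inverse Cartan matrix gives
$$
2k-(\la,\om_1)=2a_0+a_2+a_3+2(a_4+\dots+a_8).
$$
Let $k$ be odd. If $k\om_1$ is a weight of $V(\la)\otimes V(\la)$, then this number is zero.
So $\la=\frac k2\om_1$, which is impossible.

Let $k\ge4$ be even. Since $(\nu,\om_1)=4k-2$, the weight $\nu$ can occur in
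$V(\la)\otimes V(\la)$ only if the number above is at most one. Then $\la=\frac k2\om_1$ or
$\la=(\frac k2-2)\om_1+\om_3$. In both cases $2(\la,\om_2)=5k$, whereas $(\nu,\om_2)=5k+1$.
So $\nu$ is not a weight of $A(\g;k)$.
\end{proof}

By the theorem of Song and Zeng \cite{SZ}, who treat $k=1$, it follows that the simple affine
vertex algebra of type $E_8$ is not classically free at any integer level $k\ge3$.

\end{document}
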